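\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}

\title[On Wu's Description of Homotopy Groups]{On Wu's Description of the Homotopy Groups of $\Sigma K(\pi,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Wu's theorem that the homotopy groups of $\Sigma K(\pi,1)$ are the centers of groups defined by explicit commutator relations. The proof works directly with an arbitrary group $\pi$, and it yields both of Wu's formulas for the $3$-sphere.
\end{abstract}

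\maketitle

\section{Introduction}

Wu \cite{Wu1,Wu2} described the homotopy groups of $\Sigma K(\pi,1)$, and with them those of $S^3$, in terms of iterated commutators in a free product. In this article we show that the group theory behind his description comes down to a change of generating set.

We begin with the statements. To recover the indexing of \cite{Wu1}, put $q=n+1$ and lower the subscripts of all generators by one.

\begin{definition}
Write $[a,b]=a^{-1}b^{-1}ab$. A \textbf{bracket} with the single entry $a_1$ is $a_1$ itself. For $t>1$, a bracket with entries $a_1,\dots,a_t$ is an expression $[u,v]$, where $u$ and $v$ are brackets with entries $a_1,\dots,a_k$ and $a_{k+1},\dots,a_t$ for some $1\le k<t$.
\end{definition}

\begin{theorem}[Wu]\label{A}
Let $q\ge2$, let $F$ be free on $y_1,\dots,y_q$, and put $y_0=(y_1\cdots y_q)^{-1}$. Form the quotient of $F$ by all brackets with entries $y_i^{\pm1}$ in which each of the subscripts $0,\dots,q$ occurs at least once. The center of this quotient is isomorphic to $\pi_{q+1}(S^3)$.
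\end{theorem}

\begin{notations}
The normal closure of a subset $S$ of a group is written $\langle S\rangle$. For subgroups $R_1,\dots,R_k$, the group $[[R_1,\dots,R_k]]$ is generated by all brackets with entries $a_1\in R_{i_1},\dots,a_t\in R_{i_t}$ such that $\{i_1,\dots,i_t\}=\{1,\dots,k\}$.
\end{notations}

\begin{theorem}[Wu]\label{B}
With $q$, $F$ and $y_i$ as in Theorem~\ref{A}, put $R_i=\langle y_i\rangle$. Then
\[
\pi_{q+1}(S^3)\cong\bigl(R_0\cap[[R_1,\dots,R_q]]\bigr)\big/[[R_0,R_1,\dots,R_q]].
\]
\end{theorem}

Now let $\pi$ be any group. Let $G_q=(\pi)_1*\cdots*(\pi)_q$ be the free product of $q$ copies of $\pi$, with $G_0=1$. For $x\in\pi$, let $x_j$ be its copy in $(\pi)_j$, and put $x_0=x_{q+1}=1$ in $G_q$. The main theorem is the following.

\begin{theorem}[Wu]\label{C}
Let $\{x^{(\alpha)}\mid\alpha\in J\}$ generate $\pi$, let $q\ge1$ with $q\ne2$, and put
\[
y_i^{(\alpha)}=x_i^{(\alpha)}\bigl(x_{i+1}^{(\alpha)}\bigr)^{-1}\in G_q\qquad(0\le i\le q,\ \alpha\in J).
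\]
Form the quotient of $G_q$ by all brackets with entries $(y_i^{(\alpha)})^{\pm1}$ in which each of the subscripts $0,\dots,q$ occurs at least once. The center of this quotient is isomorphic to $\pi_{q+1}(\Sigma K(\pi,1))$.
\end{theorem}

The groups $G_q$ form Carlsson's simplicial model of $\Omega\Sigma K(\pi,1)$ \cite{Ca}. The work lies in showing that the stated relations generate its Moore boundaries and that its cycles are central modulo them. Wu first constructs free bases for intersections of kernels in free groups, using the Kurosh--Schreier theorem, nested inductions with the Witt--Hall identities, and residual nilpotence. This settles the case of free $\pi$. He reaches other groups by lifting Moore chains, and he proves centrality by a separate homotopy argument. Ellis and Mikhailov \cite{EM} gave a second proof of the quotient formula for the sphere, which Li and Wu \cite{LW} developed further. That proof rests on the higher van Kampen theorem of Brown and Loday \cite{BL}. Mutlu and Porter \cite{MP} found normal generators of another kind, Peiffer pairings, for the degenerate part of any Moore complex.

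The closest elementary argument known to us is Stanford's collection process for Brunnian braids \cite{St}. Its counterpart for free groups is classical in the theory of varieties; see \cite[Chapter 3]{Ne}. It uses commuting endomorphisms, each of which kills some of the generators and fixes the others. Such endomorphisms need not exist here: for $\pi=\mathbf Z/2$, no endomorphism of $G_2$ kills $y_2$ and fixes $y_1$, because $y_1y_2$ has order $2$ and $y_1$ has infinite order. So that argument can replace Wu's free bases, but it leaves the lifting and the centrality to be proved separately.

We replace all three steps by one short induction, Theorem~\ref{key}. The subgroups generated by brackets are insensitive to a change of generators, so at each stage we may choose generators suited to a single face map. The induction describes the intersection of any proper subfamily of the face kernels. Omitting $d_0$ gives the boundaries, and omitting each face in turn gives centrality. The only commutator identity it needs is $y^{-1}cy=c[c,y]$.

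From \cite{Wu1} we keep the choice of model, the elements $y_i^{(\alpha)}$, and the argument that central elements are cycles. Sorting commutators by the generators they involve is the idea of \cite{Ne,St}. The splitting of a face map by a degeneracy, which underlies Theorem~\ref{key}, is standard; see \cite{MP}. No result of these works is assumed below.

Section 2 obtains the simplicial model from textbook facts, and Section 3 computes the intersections of face kernels. Theorem~\ref{C} is proved in Section 4. Theorems~\ref{A} and~\ref{B} are proved in Section 5.

\section{A Simplicial Group for $\Omega\Sigma K(\pi,1)$}

In this section we recall the passage from homotopy groups to the groups $G_q$. For a simplicial group $G$, put
\[
N_q=\bigcap_{i=1}^q\Ker d_i,\qquad \cZ_q=\bigcap_{i=0}^q\Ker d_i,\qquad \cB_q=d_0(N_{q+1})\subseteq\cZ_q .
\]
We use four standard facts.
\begin{enumerate}
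\item[(F1)] (Moore) $\pi_q(G)\cong\cZ_q/\cB_q$ for $q\ge1$ \cite[\S3]{Cu}.
\item[(F2)] (Whitehead) The wedge of CW complexes of types $K(A,1)$ and $K(A',1)$ is of type $K(A*A',1)$ \cite[\S1.B]{Ha}.
\item[(F3)] A map of bisimplicial sets that is a weak equivalence in each degree induces a weak equivalence of diagonals \cite[\S IV.1]{GJ}.
\item[(F4)] If a simplicial group $G$ acts on a simplicial set $E$, freely in each degree, then $E\to E/G$ is a Kan fibration with fiber $G$ \cite[\S18]{Ma}.
\end{enumerate}

From now on $G$ consists of the free products $G_q$ of Section 1, with faces and degeneracies given for $x\in\pi$ by
\begin{equation}\label{faces}
d_ix_j=\begin{cases}x_j,&j\le i,\\ x_{j-1},&j>i,\end{cases}
\qquad
s_ix_j=\begin{cases}x_j,&j\le i,\\ x_{j+1},&j>i.\end{cases}
\end{equation}
On subscripts these are the operators of the circle $S^1=\Delta[1]/\partial\Delta[1]$. Here $j$ stands for the $q$-simplex with $j$ zeros followed by $q+1-j$ ones, so that $j=0$ and $j=q+1$ give the base point. Hence $G$ is a simplicial group.

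\begin{proposition}[cf.\ \cite{Ca}]\label{model}
For $q\ge1$, $\pi_{q+1}(\Sigma K(\pi,1))\cong\cZ_q/\cB_q$.
\end{proposition}

\begin{proof}
For a group $A$, let $EA$ be the contractible simplicial set $[p]\mapsto A^{p+1}$, so that $BA=EA/A$ is a $K(A,1)$. The inclusions of the free factors give maps
\[
S^1_q\wedge B\pi=\bigvee_{j=1}^qB\pi\longrightarrow B(G_q).
\]
They commute with the simplicial operators in $q$, and they are weak equivalences by (F2). By (F3), the diagonal $X$ of $[q]\mapsto B(G_q)$ is weakly equivalent to $S^1\wedge B\pi=\Sigma K(\pi,1)$, and the diagonal $E$ of $[q]\mapsto E(G_q)$ is weakly contractible. The group $G$ acts freely on $E$ with quotient $X$. Thus $\pi_{q+1}(X)\cong\pi_q(G)$ by (F4), and (F1) applies.
\end{proof}

\section{Intersections of Face Kernels in Free Products}

We first consider brackets in an arbitrary group, and then turn to $G_q$.

\begin{definition}
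An \textbf{alphabet} in a group $P$ is a family $Y=(Y_i)$ of subsets, each closed under inversion, whose union generates $P$. The subsets may overlap. A \textbf{letter of color $i$} is an element of $Y_i$ labeled by $i$. For a finite set $I$ of colors, $C_I(Y)$ is the subgroup generated by the brackets of letters in which every color of $I$ occurs. Other colors are allowed to occur too. In particular $C_\emptyset(Y)=P$.
\end{definition}

\begin{lemma}\label{alphabet}
Let $Y$ and $Y'$ be alphabets in $P$.
\begin{enumerate}
\item $C_I(Y)$ is normal in $P$.
\item $[C_I(Y),C_K(Y)]\subseteq C_{I\cup K}(Y)$.
\item If $\langle Y'_i\rangle=\langle Y_i\rangle$ for all $i\in I$, then $C_I(Y')=C_I(Y)$, whatever the remaining colors of the two alphabets may be.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c$ is a generating bracket of $C_I(Y)$ and $y$ is a letter, then $[c,y]$ is another generating bracket, and $y^{-1}cy=c[c,y]$.

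(2) The commutator of a generating bracket of $C_I(Y)$ with one of $C_K(Y)$ is a generating bracket of $C_{I\cup K}(Y)$. So the images of the two subgroups in $P/C_{I\cup K}(Y)$ commute.

(3) A $Y'$-letter of color $i\in I$ lies in $\langle Y_i\rangle$, hence in $C_{\{i\}}(Y)$ by (1). Any other $Y'$-letter lies in $C_\emptyset(Y)$. Apply (2) to a bracket of $Y'$-letters, working outward from its entries. It follows that the bracket lies in $C_K(Y)$, where $K$ is the set of colors of $I$ that occur in it. Thus $C_I(Y')\subseteq C_I(Y)$, and symmetry gives equality.
\end{proof}

Let $q\ge1$, and define $y_i^{(\alpha)}\in G_q$ by the formula in Theorem~\ref{C}. The sets
\[
Y_i=\{(y_i^{(\alpha)})^{\pm1}\mid\alpha\in J\}\qquad(0\le i\le q)
\]
form an alphabet $Y$ in $G_q$, because $x_j^{(\alpha)}=y_j^{(\alpha)}\cdots y_q^{(\alpha)}$. We write $C_I$ for $C_I(Y)$. By \eqref{faces},
\begin{equation}\label{letters}
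d_iy_i^{(\alpha)}=1\quad(0\le i\le q),\qquad d_0y_i^{(\alpha)}=y_{i-1}^{(\alpha)}\quad(1\le i\le q).
\end{equation}

\begin{theorem}\label{key}
For every proper subset $I$ of $\{0,\dots,q\}$, we have $\bigcap_{i\in I}\Ker d_i=C_I$ in $G_q$.
\end{theorem}

\begin{proof}
By \eqref{letters}, $d_i$ kills every bracket in which the color $i$ occurs. So $C_I$ lies in the intersection. We prove the reverse inclusion by induction on $|I|$. For $I=\emptyset$, both sides are $G_q$.

Let $I$ be nonempty. Since $I$ is proper, there is a $k\in\{1,\dots,q\}$ such that exactly one of $k-1$ and $k$ belongs to $I$. Call that one $i$. Let $H\subseteq G_q$ be the free product of all the factors except $(\pi)_k$. Then:
\begin{enumerate}
\item[(a)] $Y_j\subseteq H$ for $j\in I-\{i\}$, since only letters of colors $k-1$ and $k$ involve $(\pi)_k$;
\item[(b)] $H$ and $Y_i$ generate $G_q$, since $x_k^{(\alpha)}=y_k^{(\alpha)}x_{k+1}^{(\alpha)}=(y_{k-1}^{(\alpha)})^{-1}x_{k-1}^{(\alpha)}$;
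\item[(c)] $d_i$ is injective on $H$, since by \eqref{faces} it identifies the $q-1$ factors of $H$, in order, with those of $G_{q-1}$.
\end{enumerate}
By (b), we obtain an alphabet $Y'$ by taking the sets $Y_j$ for $j\in I$, together with $H$ as one further color.

Let $w\in\bigcap_{j\in I}\Ker d_j$. By induction and Lemma~\ref{alphabet}(3),
\[
w\in C_{I-\{i\}}=C_{I-\{i\}}(Y').
\]
Consider a generating bracket of the last group. If the color $i$ occurs in it, it lies in $C_I(Y')=C_I$. If not, it lies in $H$ by (a). As $C_I$ is normal, we can therefore write $w=ch$ with $c\in C_I$ and $h\in H$. Now $d_i$ kills $w$ and $c$, so it kills $h$. By (c), $h=1$, and $w\in C_I$.
\end{proof}

\section{On the Homotopy Groups of $\Sigma K(\pi,1)$}

In this section we read off the boundaries and the center from Theorem~\ref{key}. Let $q\ge1$ and $T=\{0,\dots,q\}$. The relations in Theorem~\ref{C} generate the normal subgroup $C_T$ of $G_q$.

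\begin{lemma}\label{boundary}
We have $\cB_q=C_T$, and $\cZ_q/\cB_q$ is central in $G_q/\cB_q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{key} for $G_{q+1}$, the group $N_{q+1}$ is generated by the brackets in which all of the colors $1,\dots,q+1$ occur. By \eqref{letters}, $d_0$ kills those in which the color $0$ also occurs. In the others it lowers every color by one, and this produces exactly the generating brackets of $C_T$. Hence $\cB_q=C_T$.

Let $z\in\cZ_q$ and let $y$ be a letter of color $i$. Theorem~\ref{key} gives $z\in C_{T-\{i\}}$, so $[z,y]\in C_T$ by Lemma~\ref{alphabet}(2). Since the letters generate $G_q$, the class of $z$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{model} and Lemma~\ref{boundary}, it remains to show that an element $w\in G_q$ which is central modulo $\cB_q$ lies in $\cZ_q$. Each face $d_i\colon G_q\to G_{q-1}$ is surjective and kills $\cB_q$, so $d_iw$ is central in $G_{q-1}$. Since $q\ne2$, the group $G_{q-1}$ is either trivial or a free product of at least two nontrivial groups. In both cases its center is trivial. Thus $d_iw=1$ for all $i$.
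\end{proof}

\section{On the Homotopy Groups of the $3$-sphere}

Finally, take $\pi=\mathbf Z$ with a single generator. Then $G_q$ is the free group $F$ on $y_1,\dots,y_q$, and $y_0=(y_1\cdots y_q)^{-1}$. Also $\Sigma K(\pi,1)\simeq S^2$. Proposition~\ref{model} and the Hopf fibration give
\begin{equation}\label{hopf}
\pi_{q+1}(S^3)\cong\pi_{q+1}(S^2)\cong\cZ_q/\cB_q\qquad(q\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
For $q\ge3$, apply Theorem~\ref{C}. For $q=2$, by Lemma~\ref{boundary} and \eqref{hopf}, we must again show that an element $w$ which is central modulo $\cB_2$ is a cycle. Map $F$ onto the group of upper unitriangular $3\times3$ integer matrices by sending $y_1,y_2$ to its two standard generators. This map kills all brackets with at least three entries, and hence $\cB_2$. The image of $w$ is therefore central, so its $(1,2)$ and $(2,3)$ entries vanish. These entries are the exponent sums of $y_1$ and $y_2$ in $w$. Thus $w\in[F,F]$, and every face kills $w$ because $G_1=\mathbf Z$ is abelian.
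\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Both $(R_1,\dots,R_q)$ and $(R_0,\dots,R_q)$ are alphabets in $F$. By Lemma~\ref{alphabet}(3), Theorem~\ref{key} and Lemma~\ref{boundary},
\[
[[R_1,\dots,R_q]]=C_{\{1,\dots,q\}}=N_q,\qquad [[R_0,\dots,R_q]]=C_T=\cB_q .
\]
The face $d_0$ kills $x_1=y_0^{-1}$ and carries $x_2,\dots,x_q$ to a basis of $G_{q-1}$, so $\Ker d_0=R_0$. The quotient in the theorem is therefore $\cZ_q/\cB_q$, and \eqref{hopf} applies.
\end{proof}

\begin{thebibliography}{Wu2}

\bibitem[BL]{BL} R. Brown and J.-L. Loday, \emph{Van Kampen theorems for diagrams of spaces}, Topology \textbf{26} (1987), 311--335.

\bibitem[Ca]{Ca} G. Carlsson, \emph{A simplicial group construction for balanced products}, Topology \textbf{23} (1984), 85--89.

\bibitem[Cu]{Cu} E. B. Curtis, \emph{Simplicial homotopy theory}, Advances in Math. \textbf{6} (1971), 107--209.

\bibitem[EM]{EM} G. Ellis and R. Mikhailov, \emph{A colimit of classifying spaces}, Adv. Math. \textbf{223} (2010), 2097--2113; arXiv:0804.3581.

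\bibitem[GJ]{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Birkh\"auser, 1999.

\bibitem[Ha]{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[LW]{LW} J. Y. Li and J. Wu, \emph{On symmetric commutator subgroups, braids, links and homotopy groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3829--3852; arXiv:1002.0429.

\bibitem[Ma]{Ma} J. P. May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem[MP]{MP} A. Mutlu and T. Porter, \emph{Iterated Peiffer pairings in the Moore complex of a simplicial group}, Appl. Categ. Structures \textbf{9} (2001), 111--130; arXiv:math/9904038.

\bibitem[Ne]{Ne} H. Neumann, \emph{Varieties of Groups}, Springer, 1967.

\bibitem[St]{St} T. Stanford, \emph{Brunnian braids and some of their generalizations}, arXiv:math/9907072.

\bibitem[Wu1]{Wu1} J. Wu, \emph{On combinatorial descriptions of homotopy groups of $\Sigma K(\pi,1)$}, MSRI preprint 1995-069; arXiv:math/9508217.

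\bibitem[Wu2]{Wu2} J. Wu, \emph{Combinatorial descriptions of homotopy groups of certain spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001), 489--513.

\end{thebibliography}

\end{document}
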